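\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\spec}{\mathsf{sp}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\pos}[1]{\xrightarrow{\,#1\,}}

\numberwithin{equation}{section}

\title{Polynomiality and positivity in the stable center of $GL_n(q)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

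\begin{document}

\begin{abstract}
Wan and Wang conjectured that the structure constants of the stable center of the groups $GL_n(q)$ are polynomials in $q$ whose coefficients become nonnegative after the substitution $q\mapsto q+1$. We disprove the positivity. In fact every class multiplication coefficient of $GL_m(q)$, multiplied by $|GL_m(q)|$, is a stable structure constant (as soon as $\F_q$ has a spare eigenvalue), and this gives a counterexample of degree $4$, the smallest possible.

We then prove corrected forms of both statements. The structure constants are polynomials that depend only on the Jordan data, the Frobenius action and the multiplicative relations among the eigenvalues. They are positive whenever one of the three types has distinct eigenvalues in $\F_q$, with no condition on the other two.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

In \cite{WW} Wan and Wang filtered the center of the group algebra of $GL_n(q)$ by reflection length, and showed that the structure constants $a^\nu_{\lambda\mu}$ of the associated graded algebra do not depend on $n$. The resulting \emph{stable center} is a $q$-analogue of the ring of Farahat and Higman \cite{FH}. On the basis of their computations they proposed a conjecture in two parts about the dependence on $q$ \cite[Section~5.1]{WW}. Suppose that the eigenvalues of $\lambda,\mu,\nu$ are the roots of a fixed set of irreducible polynomials with integer coefficients, reduced modulo the characteristic. The first part predicts that $a^\nu_{\lambda\mu}$ is the value at $q$ of a polynomial $A\in\Z[\bq]$. The second predicts that $A$ is \emph{positive}, by which we mean that $A(\bq+1)\in\mathbb{N}[\bq]$.

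For fixed $q$, the dependence on $n$ of all the structure constants of the center was studied by M\'eliot \cite{Me14} and by Kannan and Ryba \cite{KR}. As for the dependence on $q$, several families of stable constants are computed in \cite{WW}. The closest general results concern character varieties. Their point counts are known for generic eigenvalues \cite{HLRV,Le} and for split semisimple classes \cite{Sc}. Mellit \cite{Mel} decomposed them into products of tori and affine spaces when the classes are semisimple and generic and one of them is regular. The classes that occur in the stable center are in general neither generic, nor semisimple, nor regular.

In this article we show that the positivity conjecture is false: one of the structure constants equals
\[ q(q+1)(q-1)^2(q-2) \]
in every characteristic $p\geq5$ (Corollary~\ref{cor:false}). The reason is that the stable center contains all the class multiplication coefficients of all the groups $GL_m(q)$ (Theorem~\ref{thm:univ}). On the other hand we prove that positivity does hold as soon as one of $\lambda,\mu,\nu$ has distinct eigenvalues, all in $\F_q$ (Corollary~\ref{cor:stablepos}). We also prove that $a^\nu_{\lambda\mu}$ is always given by an integer polynomial, once the multiplicative relations among the eigenvalues and the action of the Frobenius map on them are specified (Corollary~\ref{cor:stablepoly}).

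The positive result comes from a statement about arbitrary products of classes (Theorem~\ref{thm:main}). Its proof is an algorithm that cuts the set of factorizations into pieces, each counted by a power of $q$ times a product of cyclotomic polynomials. The algorithm combines a canonical flag, in the manner of B\'edard and Lusztig \cite{Be,Lu}, with the reduction method of Deligne and Lusztig \cite{DL}, which we use in the form given by Ram \cite{Ra} for the symmetric group.

Two points are left open. We do not classify all the triples whose polynomial is positive. Moreover, in the setting of \cite{WW} we obtain, outside finitely many characteristics, one polynomial for each Frobenius class in a splitting field. This is a single polynomial when the eigenvalues are integers, but in general we do not know whether different classes can give different polynomials. The exclusion of finitely many characteristics is necessary (Example~\ref{ex:seven}).

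\medskip

Section~1 fixes the notation, and Section~2 describes the stable structure constants in terms of direct sum decompositions. We prove polynomiality in Section~3 and give the counterexample in Section~4. Section~5 contains the straightening algorithm, which is applied in Section~6 to prove positivity. Section~7 collects some consequences.

\section{Conjugacy class notations}

Our reference for the classes and the characters of $G_n=GL_n(\F_q)$, and for Hall polynomials, is \cite{Mac}. Let $\sigma$ be the map $\xi\mapsto\xi^q$ on $\overline{\F}_q^{\times}$.

A \emph{type} is a finitely supported function $\lambda$ from $\overline{\F}_q^{\times}$ to partitions such that $\lambda\circ\sigma=\lambda$. Its \emph{spectrum} $\spec(\lambda)$ is the multiset that contains each $\xi$ exactly $|\lambda(\xi)|$ times, and its \emph{size} $\|\lambda\|$ is the cardinality of $\spec(\lambda)$. We write $\Pi(x)$ for the product of the elements of a multiset $x$, and we set $\det\lambda=\Pi(\spec(\lambda))$.

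An invertible operator has type $\lambda$ if, for every $\xi$, the sizes of its Jordan blocks with eigenvalue $\xi$ are the parts of $\lambda(\xi)$. The elements of type $\lambda$ form a conjugacy class $C_\lambda$ of $G_{\|\lambda\|}$, and we call $\zeta_\lambda$ the order of the centralizer of one of them. We write $\rho_\xi$ for the type with the single value $\rho$ at $\xi\in\F_q^\times$, and $\lambda\cup\mu$ for the type of a direct sum. If $g\in C_\lambda$ and $\gamma\in\F_q^\times$, then $\gamma\lambda$ and $\lambda^{-1}$ are the types of $\gamma g$ and $g^{-1}$.

For three types of the same size and $g\in C_\nu$, the \emph{class multiplication coefficient} is
\[ c^\nu_{\lambda\mu}=\#\{(g_1,g_2)\in C_\lambda\times C_\mu\mid g_1g_2=g\}=c^\nu_{\mu\lambda}. \]

\begin{definition}
A \emph{relation} of a triple of types $(\lambda,\mu,\nu)$ is a triple of sub-multisets $x\subseteq\spec(\lambda)$, $y\subseteq\spec(\mu)$, $z\subseteq\spec(\nu)$ such that $\Pi(x)\Pi(y)=\Pi(z)$. The \emph{configuration} of the triple is the isomorphism class of the following finite structure: the union $S$ of the three supports, the permutation $\sigma$ of $S$, the functions $\lambda,\mu,\nu$ on $S$, and the set of relations.
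\end{definition}

Let $o$ be the order of $\sigma$ on $S$. We call $\F_{q^m}$ an \emph{inert extension} if $m\equiv1\pmod o$. The functions $\lambda,\mu,\nu$ are also types over any inert extension, with the same configuration. So a configuration that occurs at all occurs for infinitely many values of $q$.

\begin{definition}
A \emph{product function} is either $0$ or a finite product $\bq^{b_0}\prod_{j\geq1}(\bq^j-1)^{b_j}$ with all $b_j\in\Z$.
\end{definition}

For example $|G_n|$, $\zeta_\lambda$ and $|C_\lambda|$ are values of product functions, which do not change under inert extensions \cite[IV, (2.7)]{Mac}.

\begin{lemma}\label{lem:product}
If $f\in\Q(\bq)$ takes integer values at infinitely many positive integers, then $f$ is a polynomial. If moreover $f$ is a product function, then $f$ is positive.
\end{lemma}

\begin{proof}
Write $f=f_1+f_0$, where $f_1$ is a polynomial and $f_0$ vanishes at infinity, and choose $N\geq1$ with $Nf_1\in\Z[\bq]$. Then $Nf_0$ takes integer values at arbitrarily large integers, so $f_0=0$.

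A nonzero product function which is a polynomial is a power of $\bq$ times a product of cyclotomic polynomials. So it has integer coefficients, and over $\mathbb{R}$ it is a product of factors $\bq$, $\bq\pm1$ and $\bq^2-2b\bq+1$ with $|b|<1$. Each of these has nonnegative coefficients after $\bq\mapsto\bq+1$.
\end{proof}

\section{The stable center}

In this section we recall the constants of Wan and Wang and translate them into linear algebra.

The \emph{modified type} of $g\in G_n$ is the type of the restriction of $g$ to $\im(g-1)$. It is obtained from the type of $g$ by shortening by one each Jordan block with eigenvalue $1$, and its size is the rank of $g-1$. For $n\geq2\|\lambda\|$ the elements of $G_n$ of modified type $\lambda$ form a conjugacy class, whose type we denote by $\lambda^{\uparrow n}$. For large $n$ we set
\[ a^\nu_{\lambda\mu}(n)=c^{\,\nu^{\uparrow n}}_{\lambda^{\uparrow n}\mu^{\uparrow n}}. \]
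If $\|\nu\|=\|\lambda\|+\|\mu\|$, this number does not depend on $n$ \cite[Theorem~1.1]{WW}. It is then denoted by $a^\nu_{\lambda\mu}$ and called a \emph{stable structure constant} of \emph{degree} $\|\nu\|$.

The link between such factorizations and direct sum decompositions is well known, see \cite{HLR}. We need the following form of it, which keeps track of the types.

\begin{lemma}\label{lem:model}
Let $\|\nu\|=\|\lambda\|+\|\mu\|$, and let $h\in GL(W)$ have type $\nu$. Then $a^\nu_{\lambda\mu}$ is the number of ordered decompositions $W=W_1\oplus W_2$, with projections $\pr_1,\pr_2$, such that
\begin{equation}\label{eq:model}
\pr_1h^{-1}|_{W_1}\text{ has type }\lambda^{-1}\qquad\text{and}\qquad \pr_2h|_{W_2}\text{ has type }\mu.
\end{equation}
\end{lemma}

\begin{proof}
Take $g\in G_n$ of modified type $\nu$. We may assume that $W=\im(g-1)$ and $h=g|_W$. Suppose that $g=g_1g_2$, with factors of modified types $\lambda$ and $\mu$, and put $W_i=\im(g_i-1)=\im(g_i^{-1}-1)$. We have
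\[ g-1=(g_1-1)g_2+(g_2-1),\qquad g^{-1}-1=(g_2^{-1}-1)g_1^{-1}+(g_1^{-1}-1). \]
Hence $W\subseteq W_1+W_2$, and comparing dimensions $W=W_1\oplus W_2$. The same identities then give
\begin{equation}\label{eq:gi}
g_2=1+\pr_2(g-1),\qquad g_1^{-1}=1+\pr_1(g^{-1}-1).
\end{equation}
So the decomposition determines the factorization, and restricting \eqref{eq:gi} to $W_2$ and $W_1$ we get \eqref{eq:model}.

Conversely, given a decomposition that satisfies \eqref{eq:model}, define $g_2$ by \eqref{eq:gi}. Then $\im(g_2-1)=W_2$, and $g_2$ acts on $W_2$ with type $\mu$. So $g_2$ is invertible, of modified type $\mu$. The element $g_1=gg_2^{-1}$ satisfies $(g_1-1)g_2=\pr_1(g-1)$, whence $\im(g_1-1)=W_1$. The second formula in \eqref{eq:gi} follows as before, and shows that $g_1$ has modified type $\lambda$.
\end{proof}

Replacing $h$ by a scalar multiple, we see that
\begin{equation}\label{eq:scale}
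a^{\gamma\nu}_{\gamma\lambda,\gamma\mu}=a^\nu_{\lambda\mu}\qquad\text{for all }\gamma\in\F_q^\times.
\end{equation}

\section{Polynomiality}

In this section we show that the configuration determines the structure constants. As in \cite{HLRV,Le,Sc}, the tool is Green's description of the characters of $G_n$ \cite{Gr}, which we recall from \cite[IV, \S4 and \S6]{Mac}.

Let $\Gamma_d$ be the character group of $\F_{q^d}^\times$. For $d'\mid d$, composition with the norm identifies $\Gamma_{d'}$ with the subgroup of those $\theta\in\Gamma_d$ for which $\theta^{q^{d'}}=\theta$. A \emph{shape} is a list $\omega=((d_1,\rho^1),\dots,(d_k,\rho^k))$ of positive integers and nonempty partitions with $\sum_jd_j|\rho^j|=n$. We fix one ordering of each such list. A tuple $\theta\in\prod_j\Gamma_{d_j}$ is \emph{regular} if it satisfies none of the equations
\begin{equation}\label{eq:coinc}
\theta_j=\theta_{j'}^{q^i}\qquad\big(d_j=d_{j'},\quad 0\leq i<d_j,\quad (j,i)\neq(j',0)\big).
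\end{equation}
Each regular tuple gives an irreducible character $\chi_{\omega,\theta}$, whose degree is the value at $q$ of a nonzero product function depending only on $\omega$. Every irreducible character comes from exactly one shape $\omega$, and from a number of regular tuples that depends only on $\omega$.

If $\lambda$ is supported in a $\sigma$-stable finite set $S$, the value of the character has the form
\begin{equation}\label{eq:green}
\chi_{\omega,\theta}(C_\lambda)=\sum_{x}Q_{\omega,x}(q)\prod_{j=1}^k\theta_j(\Pi(x_j)).
\end{equation}
Here $x=(x_1,\dots,x_k)$ runs over the tuples of multisets with
\begin{equation}\label{eq:multisets}
\sigma^{d_j}x_j=x_j,\qquad \sum_{j=1}^k\sum_{i=0}^{d_j-1}\sigma^ix_j=\spec(\lambda),
\end{equation}
and $Q_{\omega,x}\in\Q[\bq]$ depends only on $\omega$, $x$ and the structure $(S,\sigma,\lambda)$.

Indeed, under the characteristic map $\chi_{\omega,\theta}$ is a product of Schur functions $s_{\rho^j}$, which we expand in power sums. By the change of variables of \cite[IV, \S4]{Mac}, a factor $p_r$ coming from $s_{\rho^j}$ is, up to sign, a sum over the $\xi$ with $\sigma^{d_jr}\xi=\xi$. The summand is a power sum in the variables attached to the orbit of $\xi$, multiplied by the value of $\theta_j$ at $\prod_{i=0}^{r-1}\sigma^{d_ji}\xi$. Let $x_j$ collect the elements $\sigma^{d_ji}\xi$ over all the factors coming from $s_{\rho^j}$. The value on $C_\lambda$ of the resulting product of power sums is $0$ unless \eqref{eq:multisets} holds, and otherwise it is a product of Green polynomials evaluated at powers of $q$. This gives \eqref{eq:green}.

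\begin{theorem}\label{thm:poly}
Let $\lambda,\mu,\nu$ be types of the same size. There is a unique polynomial $\bc^\nu_{\lambda\mu}\in\Z[\bq]$ whose value at $q'$ is the class multiplication coefficient of every triple with the same configuration over any finite field $\F_{q'}$.
\end{theorem}

\begin{proof}
By the Frobenius formula,
\[ c^\nu_{\lambda\mu}=\frac{|G_n|}{\zeta_\lambda\zeta_\mu}\sum_\chi\frac{\chi(C_\lambda)\chi(C_\mu)\overline{\chi(C_\nu)}}{\chi(1)}. \]
Group the characters by shape and insert \eqref{eq:green} for $\lambda$, $\mu$ and $\nu$, with tuples $x$, $y$ and $z$. We are left with the sums
\[ \sum_{\theta\text{ regular}}\ \prod_j\theta_j(\eta_j),\qquad \eta_j=\Pi(x_j)\Pi(y_j)\Pi(z_j)^{-1}. \]
By inclusion--exclusion, it is enough to evaluate the same sum over the subgroup of the $\theta$ that satisfy a given set $E$ of the equations \eqref{eq:coinc}.

Regard $E$ as a graph on $\{1,\dots,k\}$. The sum is a product over its connected components. On a component $J$ all the $d_j$ have the same value $d$, and the solutions are $\theta_j=\psi^{q^{i_j}}$ with $\psi\in\Gamma_{d'}$, where the integers $i_j$ and the divisor $d'$ of $d$ depend only on $E$. The sum over $\psi$ equals $q^{d'}-1$ if
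\[ \prod_{j\in J}\ \prod_{l=0}^{d/d'-1}\sigma^{i_j+d'l}\eta_j=1, \]
and $0$ otherwise. For fixed $j$ the exponents $i_j+d'l$ are distinct modulo $d$. So by \eqref{eq:multisets} this condition says that a certain triple of sub-multisets of the three spectra is a relation.

Therefore $c^\nu_{\lambda\mu}$ is the value of a rational function which depends only on the configuration and has no pole at any prime power. Passing to inert extensions, Lemma~\ref{lem:product} shows that it is a polynomial $\sum_ib_i\bq^i$ with rational coefficients. Inert extensions also give uniqueness.

It remains to see that $b_i\in\Z$. Fix $g\in C_\nu$. The matrices $g_1$ such that $g_1$ and $g_1^{-1}g$ have Jordan forms $\lambda$ and $\mu$ form a variety over $\F_q$. By the rationality of its zeta function \cite{Dw}, its number of points over $\F_{q^m}$ is a finite sum $\sum_un_uu^m$ with $u\in\mathbb{C}^\times$ and $n_u\in\Z$. Taking $m=1+oj$ we obtain, for all $j\geq0$,
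\[ \sum_un_uu\,(u^o)^j=\sum_ib_iq^i\,(q^{oi})^j. \]
Distinct geometric sequences are linearly independent, so $b_i=\sum n_u\,u/q^i$, the sum being over the $u$ with $u^o=q^{oi}$. Thus the rational number $b_i$ is an integer combination of roots of unity, hence an integer.
\end{proof}

\begin{corollary}\label{cor:stablepoly}
For each large $n$, the number $a^\nu_{\lambda\mu}(n)$ is the value at $q$ of a polynomial in $\Z[\bq]$ that depends only on $n$ and on the configuration of $(\lambda,\mu,\nu)$. In particular each stable structure constant is the value of a polynomial $\ba^\nu_{\lambda\mu}\in\Z[\bq]$ that depends only on the configuration.
\end{corollary}

\begin{proof}
The relations consisting of a single element tell us which element of $S$, if any, is $1$. Adding copies of $1$ to a multiset does not change its product. Hence the configuration of $(\lambda,\mu,\nu)$ and the integer $n$ determine the configuration of $(\lambda^{\uparrow n},\mu^{\uparrow n},\nu^{\uparrow n})$.
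\end{proof}

\section{A counterexample}

The next theorem shows that the stable structure constants are as complicated as the unstable ones. It can be seen as an elementary instance of Katz's middle convolution \cite{Ka}, but we prove it directly.

\begin{theorem}\label{thm:univ}
Let $\lambda,\mu,\kappa$ be types of size $m$, and let $\gamma\in\F_q^\times$ lie in none of their spectra. If $\nu=\kappa\cup(1^m)_\gamma$, then
\[ a^{\nu}_{\lambda\mu}=|G_m|\;c^{\gamma\kappa}_{\lambda\mu}. \]
\end{theorem}

\begin{proof}
We apply Lemma~\ref{lem:model} to $W=E\oplus E'$, where $E=E'=\F_q^m$, and to $h=h_0\oplus\gamma$ with $h_0\in C_\kappa$.

In a decomposition satisfying \eqref{eq:model} both summands have dimension $m$. They meet $E'$ trivially, as otherwise $\gamma$ would lie in the spectrum of $\lambda$ or of $\mu$. So $W_i$ is the graph of a linear map $\phi_i:E\to E'$. Two such graphs are complementary exactly when $\delta=\phi_2-\phi_1$ is invertible. Identifying each graph with $E$, the projections are
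\[ \pr_1(e,e')=\delta^{-1}(\phi_2e-e'),\qquad \pr_2(e,e')=\delta^{-1}(e'-\phi_1e). \]
Put $\psi=\delta^{-1}\phi_1$, so that $\delta^{-1}\phi_2=1+\psi$. Then
\begin{align*}
y:=\pr_2h|_{W_2}&=\gamma(1+\psi)-\psi h_0=\gamma+\psi(\gamma-h_0),\\
\pr_1h^{-1}|_{W_1}&=(1+\psi)h_0^{-1}-\gamma^{-1}\psi=y\,(\gamma h_0)^{-1}.
\end{align*}
Since $\gamma-h_0$ is invertible, $(\phi_1,\phi_2)\mapsto(\delta,y)$ is a bijection from the pairs of complementary graphs to $G_m\times\mathrm{End}(E)$. Condition \eqref{eq:model} becomes $y\in C_\mu$ and $\gamma h_0\,y^{-1}\in C_\lambda$. It has $c^{\gamma\kappa}_{\lambda\mu}$ solutions $y$, and it does not involve $\delta$.
\end{proof}

\begin{corollary}\label{cor:false}
Let $\lambda=\mu=(2)_2$ and $\nu=(2)_{-4}\cup(1,1)_{-1}$. For every finite field of characteristic at least $5$,
\[ a^\nu_{\lambda\mu}=q(q+1)(q-1)^2(q-2). \]
Hence $\ba^\nu_{\lambda\mu}(\bq+1)=\bq^5+2\bq^4-\bq^3-2\bq^2$, and the positivity conjecture of Wan and Wang is false.
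\end{corollary}

\begin{proof}
Take $m=2$, $\kappa=(2)_{-4}$ and $\gamma=-1$ in Theorem~\ref{thm:univ}. We have $|G_2|=q(q+1)(q-1)^2$ and $\gamma\kappa=(2)_4$. Dividing both factors by $2$, we see that $c^{\gamma\kappa}_{\lambda\mu}$ counts the factorizations of $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ into two transvections.

Two transvections with different fixed lines are, in a suitable basis, $\left(\begin{smallmatrix}1&b\\0&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&0\\b'&1\end{smallmatrix}\right)$ with $bb'\neq0$. Their product has trace $2+bb'\neq2$. So our two factors fix the same line, and they are $\left(\begin{smallmatrix}1&b\\0&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&1-b\\0&1\end{smallmatrix}\right)$ with $b\neq0,1$. This gives $q-2$ factorizations.
\end{proof}

\begin{example}\label{ex:seven}
Let $\lambda=(1)_2$, $\mu=(1)_3$ and $\nu=(1)_{-1}\cup(1)_1$, in characteristic $p\geq5$. Theorem~\ref{thm:univ} with $m=1$ and $\gamma=1$ gives $a^\nu_{\lambda\mu}=q-1$ if $2\cdot3=-1$, that is if $p=7$, and $a^\nu_{\lambda\mu}=0$ otherwise. So the relations cannot be omitted from the configuration, and even for integer eigenvalues no single polynomial works in all characteristics.
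\end{example}

\section{Straightening}

In this section we cut the intersection of a conjugacy class with a Bruhat cell into pieces that are counted by product functions.

\subsection{Framed flags}

Let $n=d+k$, $G=G_n$ and $V=\F_q^d\oplus\F_q^k$, and let $e_1,\dots,e_k$ be the standard basis of the second summand. A \emph{flag of length $k$} is a chain $M=(M_0\subset\dots\subset M_k=V)$ with $\dim M_i=d+i$. A \emph{framing} of $M$ consists of a basis of $M_0$ and of a nonzero vector in each $M_i/M_{i-1}$. The \emph{standard flag} is $M_i=\F_q^d\oplus\langle e_1,\dots,e_i\rangle$. Let $P$ be its stabilizer and $U$ the stabilizer of its standard framing. Then flags and framed flags are the elements of $G/P$ and $G/U$.

For $w\in S_k$, let $N_w$ be the set of matrices $x=x_0\oplus x_1$ with $x_0\in G_d$ and $x_1e_i\in\F_q^\times e_{w(i)}$ for all $i$. If $B\subseteq\{1,\dots,k\}$ is $w$-stable, we write $\det_B(x)$ for the principal minor of $x_1$ on $B$. By the Bruhat decomposition of $G_k$, the stabilizer of $\F_q^d$ is the disjoint union of the sets
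\[ PwP=\bigsqcup_{x\in N_w}UxU,\qquad\text{and}\qquad |UxU|=q^{\ell(w)}|U|. \]
We write $hU\pos{x}h'U$ if $h^{-1}h'\in UxU$, and $hP\pos{w}h'P$ if $h^{-1}h'\in PwP$.

Let $s=(j,j+1)$, with permutation matrix $\dot s\in N_s$. For $b\in\F_q^\times$ let $h_b$ be the diagonal matrix that multiplies $e_j$ by $b$ and $e_{j+1}$ by $-b^{-1}$, and fixes the other basis vectors. We will use the standard relations of the Hecke algebra of $(G,U)$ \cite{Yo} in the following form.

\begin{itemize}
\item[(H1)] Let $x\in N_v$ and $x'\in N_{v'}$ with $\ell(vv')=\ell(v)+\ell(v')$. Then $\phi\pos{xx'}\phi''$ if and only if there is a $\phi'$ with $\phi\pos{x}\phi'\pos{x'}\phi''$, and $\phi'$ is unique. The same holds for flags.
\item[(H2)] Let $y\in N_v$ with $\ell(vs)<\ell(v)$. The number of $\phi'$ with $\phi\pos{y}\phi'\pos{\dot s}\phi''$ is $q$ if $\phi\pos{y\dot s}\phi''$, it is $1$ if $\phi\pos{yh_b}\phi''$ for some $b$, and it is $0$ otherwise.
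\end{itemize}
By (H1), relation (H2) reduces to the case $y=\dot s$, where it follows from
\[ \begin{pmatrix}1&0\\b&1\end{pmatrix}=\begin{pmatrix}1&b^{-1}\\0&1\end{pmatrix}\begin{pmatrix}0&-b^{-1}\\b&0\end{pmatrix}\begin{pmatrix}1&b^{-1}\\0&1\end{pmatrix}. \]

\subsection{The algorithm}

For a type $\alpha$ of size $n$, set
\[ \cX_w(\alpha)=\{(g,M)\mid g\in C_\alpha,\ M\pos{w}gM\}. \]
A $G$-stable subset $\cZ$ of $\cX_w(\alpha)$ is determined by the set $Z\subseteq PwP$ of the $g$ which are paired in $\cZ$ with the standard flag. This set is stable under conjugation by $P$. For $x\in N_w$, let $[\cZ:x]$ be the number of pairs $(g,\phi)$ such that $\phi\pos{x}g\phi$ and $\phi$ is a framing of a flag $M$ with $(g,M)\in\cZ$. Clearly
\begin{equation}\label{eq:bracket}
[\cZ:x]=|G/U|\cdot|Z\cap UxU|.
\end{equation}

\begin{definition}
Let $\rho$ be a type of size $d$, let $\pi$ be a partition of $\{1,\dots,k\}$ into $w$-stable blocks, let $\delta=(\delta_B)_{B\in\pi}$ be elements of $\F_q^\times$, and let $f$ be a product function. We say that $\cZ$ is a \emph{cell} with \emph{datum} $(\rho,\pi,\delta,f)$ if, for all $x\in N_w$,
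\[ [\cZ:x]=\begin{cases}f(q)&\text{if }x_0\in C_\rho\text{ and }\det_B(x)=\delta_B\text{ for all }B\in\pi,\\0&\text{otherwise.}\end{cases} \]
\end{definition}

\begin{lemma}\label{lem:straight}
The set $\cX_w(\alpha)$ is a disjoint union of cells, and the list of their data can be taken to be the same over all inert extensions of $\F_q$.
\end{lemma}

\begin{proof}
We use induction on the word $w(1)w(2)\cdots w(k)$ in lexicographic order.

Suppose first that $w(i)\leq i+1$ for all $i$. Then there are $0=b_0<b_1<\dots<b_m=k$ such that $w$ is the product of the cycles $(b_{l-1}+1,\dots,b_l)$. Let $B_1,\dots,B_m$ be their supports. The condition $M\pos{w}gM$ says that each $M_{b_l}$ is $g$-stable and that $M_{i+1}=M_i+gM_i$ for the other indices $i$. So $M$ amounts to a chain of submodules $M_{b_0}\subset\dots\subset M_{b_m}$ of the $\F_q[g]$-module $V$, together with a generator, up to a scalar, of each successive quotient.

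Let $\cZ$ be the set of pairs for which $g$ has a prescribed type $\alpha^l$ on $M_{b_l}$, for $0\leq l\leq m$. Such a flag has a framing $\phi$ with $\phi\pos{x}g\phi$ if and only if
\[ x_0\in C_{\alpha^0}\qquad\text{and}\qquad {\det}_{B_l}(x)=\det\alpha^l/\det\alpha^{l-1}\quad(1\leq l\leq m). \]
In this case there are $\zeta_{\alpha^0}(q-1)^m$ such framings. Indeed, we must choose a basis of $M_0$ in which $g$ has matrix $x_0$, and the first vector of each block, after which $x$ determines the remaining vectors. Hence for these $x$
\[ [\cZ:x]=|C_\alpha|\,\zeta_{\alpha^0}\prod_{l=1}^mH_l\,u_l. \]
Here $H_l$ is the number of submodules of type $\alpha^{l-1}$ with cyclic quotient in a module of type $\alpha^l$, and $u_l$ is the number of generators of that quotient.

Both numbers are products over the $\sigma$-orbits of eigenvalues. Consider an orbit of size $c$ on which $\alpha^l$ and $\alpha^{l-1}$ take different values $\eta$ and $\eta^-$. Put $r=|\eta|-|\eta^-|$ and $R=q^c$. Its contribution to $H_l$ is a Hall polynomial, which by \cite[II, (4.13)]{Mac} vanishes unless $\eta/\eta^-$ is a horizontal strip, and then equals
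\[ \frac{R^{\,n(\eta)-n(\eta^-)}}{1-R^{-1}}\prod_{i\in I}\big(1-R^{-m_i(\eta)}\big). \]
In this formula $n(\eta)=\sum(i-1)\eta_i$, $m_i(\eta)$ is the multiplicity of $i$ in $\eta$, and $I$ is the set of the $i$ such that the strip meets column $i$ but not column $i+1$. The contribution of the orbit to $u_l$ is $R^{r-1}(R-1)$. So $\cZ$ is a cell. The possible chains $(\alpha^l)$ and the resulting data do not change under inert extensions.

Now let $i$ be the least index with $w(i)>i+1$. Put $j=w(i)-1>i$, $s=(j,j+1)$ and $v=sw$. All the values of $w$ before position $i$ are at most $i$, so $j$ occurs after $j+1$ in $w$, and $\ell(v)=\ell(w)-1$. Both $v$ and $vs=sws$ agree with $w$ before position $i$ and take the value $j$ at $i$. So the inductive hypothesis applies to them.

By (H1), for $(g,M)\in\cX_w(\alpha)$ there is a unique $M'$ with $M\pos{s}M'\pos{v}gM$. The map $\Theta(g,M)=(g,M')$ is $G$-equivariant. Since $M'\pos{v}gM\pos{s}gM'$, it takes values in $\cX_{vs}(\alpha)$ if $\ell(vs)>\ell(v)$, and in $\cX_{vs}(\alpha)\sqcup\cX_v(\alpha)$ otherwise. We claim that the preimage $\cZ$ of a cell $\cZ'$ with datum $(\rho,\pi,\delta,f)$ is a cell.

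Write $x\in N_w$ as $x=\dot sy$. By (H1), setting $\phi''=g\phi$, the pairs $(g,\phi)$ with $\phi\pos{x}g\phi$ correspond bijectively to the triples $(g,\phi',\phi'')$ with $\phi'\pos{y}\phi''\pos{\dot s}g\phi'$. The flag underlying $\phi'$ is $M'$. There are three cases.
\begin{enumerate}
\item If $\ell(vs)>\ell(v)$, then (H1) gives $[\cZ:x]=[\cZ':\dot sx\dot s]$. So $\cZ$ is a cell, whose datum is obtained by applying $s$ to the blocks.
\item If $\ell(vs)<\ell(v)$ and $\cZ'\subseteq\cX_{vs}(\alpha)$, then (H2) gives $[\cZ:x]=q\,[\cZ':\dot sx\dot s]$. We apply $s$ to the blocks and replace $f$ by $\bq f$.
\item If $\ell(vs)<\ell(v)$ and $\cZ'\subseteq\cX_{v}(\alpha)$, then (H2) gives $[\cZ:x]=\sum_{b}[\cZ':yh_b]$. If $j$ and $j+1$ lie in the same block, then $\det_B(yh_b)=\det_B(x)$ for all $b$ and all $B\in\pi$, so we just replace $f$ by $(\bq-1)f$. If instead $j\in B$ and $j+1\in B'\neq B$, the conditions on these two blocks read
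\[ b\,{\det}_B(y)=\delta_B,\qquad -b^{-1}{\det}_{B'}(y)=\delta_{B'}. \]
They have exactly one solution $b$ if $\det_{B\cup B'}(x)=\delta_B\delta_{B'}$, and none otherwise. So we merge $B$ and $B'$, with scalar $\delta_B\delta_{B'}$, and we keep $f$.
\end{enumerate}
In each case the new datum is computed from the old one by a rule that does not depend on the field.
\end{proof}

\begin{example}
Let $d=0$, $k=3$ and $w=321$, and let $\alpha$ have irreducible characteristic polynomial. The algorithm gives $s=(2,3)$, $v=231$ and $vs=213$. The set $\cX_{213}(\alpha)$ is empty, as there is no stable plane. The set $\cX_{231}(\alpha)$ is a single cell, with one block and $f(q)=|G|$. By case (3) and \eqref{eq:bracket}, for $x\in N_w$ we get $|C_\alpha\cap UxU|=(q-1)q^3$ if $\det x=\det\alpha$, and $0$ otherwise.
\end{example}

\section{Positivity}

In this section we prove the positivity theorem. We need two more lemmas. The first attaches a flag to a partial flag and an operator, by a procedure that goes back to \cite{Be,Lu}. Given $1\leq r\leq k$, we say that $w\in S_k$ is \emph{$r$-reduced} if
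\[ 1<w(1)<w(2)<\dots<w(k-r). \]
This implies that $w(i)>i$ for $i\leq k-r$. For $k=r$ there is no condition.

\begin{lemma}\label{lem:flag}
Let $g\in G$, and let $F=(F_0\subset\dots\subset F_r)$ be a flag of length $r\geq1$. There is exactly one flag $M$, of some length $k\geq r$, such that $M_{k-r+i}=F_i$ for all $i$ and $M\pos{w}gM$ with $w$ $r$-reduced.
\end{lemma}

\begin{proof}
For a subspace $E$ put $D(E)=F_0\cap g^{-1}E$. Suppose that $M$ extends $F$ and that $M\pos{w}gM$. In a suitable basis adapted to $M$,
\begin{equation}\label{eq:D}
D(M_j)=M_0\oplus\langle e_l\mid l\leq k-r,\ w(l)\leq j\rangle.
\end{equation}
So $D$ maps members of $M$ to members of $M$ if and only if $w$ is increasing on $\{1,\dots,k-r\}$.

The map $D$ preserves inclusions, it does not increase the codimension of an inclusion, and $D(F_r)=F_0$. Hence the subspaces $D^j(F_i)$, with $j\geq0$ and $0\leq i\leq r$, form a chain whose steps have codimension at most $1$. Removing repetitions we get a flag $M$ which extends $F$ and is closed under $D$. Its smallest member $M_0$ satisfies $D(M_0)=M_0$, so it is $g$-stable, and it contains every $g$-stable subspace of $F_0$. Thus $M\pos{w}gM$ for some $w$ which is increasing on $\{1,\dots,k-r\}$. If $k>r$ and $w(1)=1$, then $M_1\subseteq F_0$ would be $g$-stable, which is impossible. So $w$ is $r$-reduced.

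Conversely, let $M$ be any flag as in the statement. It is closed under $D$, so it contains all the $D^j(F_i)$. By \eqref{eq:D} we have $M_i=D(M_{w(i)})$ with $w(i)>i$ for $1\leq i\leq k-r$, and $M_0=D(M_1)$ if $k>r$. By descending induction, every member of $M$ is one of the $D^j(F_i)$.
\end{proof}

Let $U_j$ be the subgroup of $U$ that acts trivially on the member $M_j$ of the standard flag. It is normal in $P$, and $U_0=U$. We set $U'=U_{k-r}$.

\begin{lemma}\label{lem:transitive}
If $w$ is $r$-reduced and $x\in N_w$, then $U$ acts transitively by conjugation on the set of cosets $UxU/U'$.
\end{lemma}

\begin{proof}
Every coset is conjugate to one contained in $xU_0$. So it is enough to show that, for $j<k-r$, a coset contained in $xU_j$ is conjugate to one contained in $xU_{j+1}$.

Write the coset as $xuU'$ with $u\in U_j$. Multiplying $u$ by an element of $U'$, we may assume that $u$ fixes $e_i$ for $i>k-r$. Let $u_1=xux^{-1}$. It is trivial on $M_0$, and it fixes $e_{w(i)}$ unless $j<i\leq k-r$. For these $i$ we have
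\[ u_1e_{w(i)}-e_{w(i)}\in xM_{i-1}\subseteq M_{w(i)-1},\qquad w(i)\geq i+1\geq j+2, \]
because $w$ is $r$-reduced. Hence $u_1\in U_{j+1}$. Finally $xu=u_1x$ is conjugate under $u_1$ to $xu_1$.
\end{proof}

We can now prove the theorem.

\begin{theorem}\label{thm:main}
Let $\alpha,\beta,\tau$ be types of size $n$. Suppose that the elements of $C_\tau$ are diagonalizable over $\F_q$, with at most one repeated eigenvalue. Then the polynomials $\bc^\beta_{\alpha\tau}$ and $\bc^\tau_{\alpha^{-1}\beta}$ are positive.
\end{theorem}

\begin{proof}
Let $X=\{(g,g')\in C_\alpha\times C_\beta\mid g^{-1}g'\in C_\tau\}$, so that
\[ c^\beta_{\alpha\tau}=|X|/|C_\beta|,\qquad c^\tau_{\alpha^{-1}\beta}=|X|/|C_\tau|. \]
We will partition $X$ into $G$-stable subsets whose cardinalities are given by product functions, the same over all inert extensions. This is enough. Indeed each subset maps equivariantly to $C_\beta$ and to $C_\tau$, so its cardinality is divisible by $|C_\beta|$ and by $|C_\tau|$. By Lemma~\ref{lem:product} the two quotients are positive polynomials, and we only have to add them up.

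Multiplying $\beta$ and $\tau$ by a scalar, we may assume that the eigenvalues of $\tau$ are $1$, with multiplicity $n-r$, and distinct elements $t_1,\dots,t_r\neq1$. The case $r=0$ is trivial, so let $r\geq1$. An element of $C_\tau$ stabilizes a unique flag $F$ of length $r$ in such a way that it acts trivially on $F_0$ and by $t_i$ on $F_i/F_{i-1}$. Conversely, every operator acting in this way on such a flag lies in $C_\tau$.

Given $(g,g')\in X$, take the flag $F$ of $g^{-1}g'$ and apply Lemma~\ref{lem:flag} to $g$ and $F$. This identifies $X$ with the disjoint union, over all $k$ and all $r$-reduced $w\in S_k$, of the sets of triples $(g,g',M)$ with the following properties:
\begin{itemize}
\item $(g,M)\in\cX_w(\alpha)$ and $g'\in C_\beta$;
\item $g^{-1}g'$ stabilizes $M$, acts trivially on $M_{k-r}$, and acts by $t_i$ on $M_{k-r+i}/M_{k-r+i-1}$.
\end{itemize}
Since $g'M=gM$, we also have $(g',M)\in\cX_w(\beta)$. For cells $\cZ\subseteq\cX_w(\alpha)$ and $\cZ'\subseteq\cX_w(\beta)$ given by Lemma~\ref{lem:straight}, let $X(\cZ,\cZ')$ be the set of the triples with $(g,M)\in\cZ$ and $(g',M)\in\cZ'$. These sets form our partition.

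For the standard flag, the condition on $g^{-1}g'$ says that $g'\in gtU'$, where $t=\mathrm{diag}(1,\dots,1,t_1,\dots,t_r)$. If $g\in UxU$, then $gt\in UxtU$, and $xt\in N_w$. As $Z'$ is stable under conjugation by $U$, Lemma~\ref{lem:transitive} gives
\[ |Z'\cap gtU'|=\frac{|U'|}{q^{\ell(w)}|U|}\;|Z'\cap UxtU|. \]
Summing over $g\in Z$ and using \eqref{eq:bracket}, we obtain
\begin{equation}\label{eq:piece}
|X(\cZ,\cZ')|=\frac{|G/P|\,|U'|}{q^{\ell(w)}|U|\,|G/U|^2}\sum_{x\in N_w}[\cZ:x]\,[\cZ':xt].
\end{equation}

Let $(\rho,\pi,\delta,f)$ and $(\rho',\pi',\delta',f')$ be the data of the two cells. The sum in \eqref{eq:piece} is $0$ if $\rho\neq\rho'$. Otherwise it equals $|C_\rho|f(q)f'(q)$ times the number of ways of choosing the nonzero entries $u_1,\dots,u_k$ of $x_1$ so that
\[ \prod_{i\in B}u_i=\epsilon_B\quad(B\in\pi),\qquad \prod_{i\in B'}u_i=\epsilon'_{B'}\quad(B'\in\pi'). \]
Here the constants $\epsilon_B,\epsilon'_{B'}\in\F_q^\times$ are determined by $w$, $t$, $\delta$ and $\delta'$.

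Consider the bipartite graph with vertex set $\pi\sqcup\pi'$ in which the edge $i$ joins the two blocks containing $i$. For a solution to exist, the product of the $\epsilon_B$ must equal the product of the $\epsilon'_{B'}$ in each connected component. If this holds, we can choose freely the $u_i$ outside a spanning forest, and then solve uniquely for the others, starting from the leaves. So the number of solutions is either $0$ or $(q-1)^b$, where $b$ is the first Betti number of the graph, and which case occurs does not depend on the extension field. Therefore \eqref{eq:piece} is given by a product function, the same over all inert extensions.
\end{proof}

\begin{remark}
The proof computes the two polynomials: one runs the algorithm of Lemma~\ref{lem:straight} on each $r$-reduced permutation and adds up the terms \eqref{eq:piece}. No cancellation occurs.
\end{remark}

\begin{corollary}\label{cor:stablepos}
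Let $\|\nu\|=\|\lambda\|+\|\mu\|$. If the spectrum of one of $\lambda,\mu,\nu$ consists of distinct elements of $\F_q$, then $\ba^\nu_{\lambda\mu}(\bq+1)\in\mathbb{N}[\bq]$.
\end{corollary}

\begin{proof}
Call this type $\kappa$. After passing to a large inert extension, we can find a nonzero scalar $\gamma$ such that $1\notin\spec(\gamma\kappa)$. Identity \eqref{eq:scale} holds over all further inert extensions, so multiplying the three types by $\gamma$ does not change the polynomial. We may therefore assume that $1\notin\spec(\kappa)$. Then $\tau=\kappa^{\uparrow n}$ is diagonalizable over the ground field, and its only possible repeated eigenvalue is $1$. Now apply Theorem~\ref{thm:main}, using its first polynomial if $\kappa$ is $\lambda$ or $\mu$, and its second one if $\kappa=\nu$.
\end{proof}

\section{Some consequences}

We first observe that our counterexample has the smallest possible degree.

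\begin{corollary}
Multiplication by a class of reflections has positive structure constants in the stable center. In particular the positivity conjecture is true in degrees at most $3$.
\end{corollary}

\begin{proof}
A type of size at most $1$ satisfies the hypothesis of Corollary~\ref{cor:stablepos}. In degree at most $3$, one of $\lambda$ and $\mu$ has size at most $1$.
\end{proof}

Next we return to the setting in which Wan and Wang stated their conjecture. Fix finitely many monic irreducible polynomials in $\Z[T]$, different from $T$, with splitting field $L$. Let $\lambda,\mu,\nu$ be partition-valued functions on them, viewed as functions on their roots, with $\|\nu\|=\|\lambda\|+\|\mu\|$.

\begin{corollary}
For all but finitely many primes $p$ and all $q=p^m$, the stable structure constant of the reductions of $\lambda,\mu,\nu$ is the value at $q$ of a polynomial in $\Z[\bq]$ that depends only on the conjugacy class of $\mathrm{Frob}_p^{\,m}$ in $\mathrm{Gal}(L/\Q)$. If the given polynomials are linear, one polynomial serves for all these $q$.
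\end{corollary}

\begin{proof}
Let $S\subset L$ be the set of the roots. Consider the finitely many nonzero algebraic integers of the forms $\xi$, $\xi-\xi'$ and $\Pi(x)\Pi(y)-\Pi(z)$, where $\xi,\xi'\in S$ and $x,y,z$ are sub-multisets of the three spectra. Exclude the primes that divide the norm of one of them, and the primes that ramify in $L$. For any other $p$, reduction modulo a prime of $L$ above $p$ is injective on $S$, creates no new relation, and turns $\mathrm{Frob}_p^{\,m}$ into $\sigma$. Conjugate elements of the Galois group give the same configuration, so Corollary~\ref{cor:stablepoly} applies.
\end{proof}

Finally, M\'eliot conjectured that all the structure constants of the centers, stable or not, are rational functions of $q$ and $q^n$ \cite[Conjecture~13.17]{Me10}. Once the configuration is fixed, this is true.

\begin{corollary}
For any types $\lambda,\mu,\nu$ there is $A\in\Q(\bq)[\mathbf{x}]$, depending only on their configuration, such that $a^\nu_{\lambda\mu}(n)=A(q,q^n)$ for all $n\geq2\max(\|\lambda\|,\|\mu\|,\|\nu\|)$.
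\end{corollary}

\begin{proof}
By \cite[Theorem~6.5]{KR}, for fixed $q$ the number $a^\nu_{\lambda\mu}(n)$ is a polynomial in $q^n$. It is at most the number of $n\times n$ matrices of rank $\|\lambda\|$, hence at most $q^{2n\|\lambda\|}$. So this polynomial has degree at most $2\|\lambda\|$, and it is recovered by Lagrange interpolation from $2\|\lambda\|+1$ fixed values of $n$. By Corollary~\ref{cor:stablepoly} the values at these $n$ are polynomials in $q$ that depend only on the configuration.
\end{proof}

\end{document}
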